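\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Extinction behaviour for predator--prey continuous-state\\[4pt] population dynamics: a complete classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.}
We consider two stochastic differential equations with power coefficients, driven by independent Brownian motions and spectrally positive stable random measures, in which one population is enhanced by the other and suppresses it in return. Extinction under this mixed interaction was posed as an open problem by Xiong, Yang and Zhou. For every choice of the parameters, critical cases included, we decide by explicit conditions whether the extinction probability is zero, one, or strictly in between. The answer is not determined by the leading terms of the equations. It involves a Cram\'er exponent for rare bursts of the predator, and an arbitrarily weak jump term of lower order can make extinction certain.
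\end{quote}

\section{Introduction and main results}

A continuous-state branching process (CSBP) may tend to zero in two ways. It becomes \emph{extinct} if it reaches zero in finite time, and it is \emph{extinguished} if it converges to zero without reaching it. Grey's integral test \cite{Grey} separates the two. The question has also been studied for logistic branching processes in \cite{Lambert}, and for CSBPs with general population-dependent rates in \cite{LYZ}, with critical cases treated in \cite{MYZ}.

Much less is known for two interacting populations. Lotka--Volterra systems of Feller diffusions are studied in \cite{CM}, and systems with environmental noise in \cite{HN}. For nonlinear CSBPs, Ren, Xiong, Yang and Zhou \cite{RXYZ} found nearly sharp conditions when an autonomous population suppresses a second one. Xiong, Yang and Zhou treated mutual competition in \cite{XYZ1} and mutual enhancement in \cite{XYZ2}. In \cite{XYZ2} they leave interactions of opposite signs as an open problem, and they single out extinction with probability one as the harder question.

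For opposite signs, Ji, Xiong, Xu and Yang \cite{JXXY} have since given sufficient conditions for non-explosion, for non-extinction and for almost sure extinction. They also found the threshold for almost sure extinction in the fully multiplicative case. The aim of this paper is to give necessary and sufficient conditions over the whole parameter range.

The predator $X$ and the prey $Y$ solve
\begin{equation}\label{sde}
\left\{\begin{aligned}
\dd X_t&=\big(a_1X_t^{\theta_1}Y_t^{\kappa_1}-b_{10}X_t^{r_{10}}\big)\dd t+\sqrt{2b_{11}X_t^{r_{11}}}\,\dd B_1(t)
+\int_0^\infty\!\!\int_0^{b_{12}X_{t-}^{r_{12}}}\!z\tilde N_1(\dd t,\dd z,\dd u),\\
\dd Y_t&=-\big(a_2Y_t^{\theta_2}X_t^{\kappa_2}+b_{20}Y_t^{r_{20}}\big)\dd t+\sqrt{2b_{21}Y_t^{r_{21}}}\,\dd B_2(t)
+\int_0^\infty\!\!\int_0^{b_{22}Y_{t-}^{r_{22}}}\!z\tilde N_2(\dd t,\dd z,\dd u),
\end{aligned}\right.
\end{equation}
with deterministic $X_0,Y_0>0$. As in \cite{XYZ2}, we take $a_i,\kappa_i>0$, $\theta_i,r_{ij},b_{ij}\ge0$ and $b_{i1}+b_{i2}>0$. The $B_i$ are Brownian motions, and $\tilde N_i$ is a compensated Poisson random measure with intensity $\dd t\,\mu_i(\dd z)\,\dd u$, where
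\[
\mu_i(\dd z)=\frac{\alpha_i(\alpha_i-1)}{\Gamma(\alpha_i)\Gamma(2-\alpha_i)}z^{-1-\alpha_i}\dd z,\qquad z>0,\quad \alpha_i\in(1,2).
\]
The four noises are independent.

Let $\zeta_n$ be the exit time from $(1/n,n)^2$ and $\zeta:=\lim_n\zeta_n$. On $[0,\zeta)$ there is a pathwise unique solution, which is a strong Markov process; see \cite[Lemma A.1]{RXYZ} and \cite{JXXY}. Limits of processes always refer to $t\uparrow\zeta$. By Lemma \ref{basic} below, on $\{\zeta<\infty\}$ either $X\to\infty$ (explosion), or $(X,Y)$ converges to a finite point on one of the axes (extinction). Put $\tau_0:=\zeta$ in the case of extinction and $\tau_0:=\infty$ otherwise. Thus an exploding path is never counted as extinct.

Throughout, indices $j$ with $b_{ij}=0$ are omitted from sums, minima and maxima. Set $e_{i0}:=r_{i0}-1$, $e_{i1}:=r_{i1}-2$, $e_{i2}:=r_{i2}-\alpha_i$ and
\[
r_i:=\min_je_{ij},\qquad b_i:=\sum_{j:\,e_{ij}=r_i}b_{ij},\qquad
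\bar r_1:=\max_je_{1j},\qquad \bar b_1:=\sum_{j:\,e_{1j}=\bar r_1}b_{1j}.
\]
We say that the drift of $X$ \emph{dominates at $0$} if $r_1$ is attained only at $j=0$, and likewise for $Y$. It \emph{dominates at $\infty$} if $\bar r_1$ is attained only at $j=0$. Finally, let
\[
s:=r_1+1-\theta_1,\quad \bar s:=\theta_1-1-\bar r_1,\quad k:=\kappa_2-r_1,\quad
q_1:=1+\kappa_2-\theta_1,\quad q_2:=1+\kappa_1-\theta_2 .
\]

We first decide when extinction is impossible.

\begin{theorem}\label{T0}
$\PP\{\tau_0<\infty\}=0$ if and only if $r_2\ge0$, $\theta_2\ge1$, and either $r_1\ge0$ or $s>0$.
\end{theorem}

In all other cases there are at most two ways to avoid extinction: the predator tends to infinity, or both populations are extinguished. Each requires the process to stay on one side of a curve, $x=wy^{\nu}$ near the origin and $1/x=wy^{\nu}$ near infinity. We treat the two settings together.
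\begin{itemize}
\item \emph{At the origin} we assume $\theta_2<1$, $r_2\ge0$ and $k>0$. We put $\nu:=(1-\theta_2)/k$.
\item \emph{At infinity} we assume $q_1\ge0$ and $\bar s>0$. We put $\nu:=\kappa_1/\bar s$ if $\theta_1\le1$, and $\nu:=\frac{\kappa_1}{\bar s}\vee\frac{\kappa_1-r_2}{\theta_1-1}$ if $\theta_1>1$.
\end{itemize}
Define $f_j,k_j,\ell_j$ by the table
\[
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{\text{at the origin}}&\multicolumn{3}{c}{\text{at infinity}}\\
j&f_j&k_j&\ell_j&f_j&k_j&\ell_j\\\hline
1&a_1/b_1&-s&\kappa_1-s\nu&\bar b_1/a_1&\bar s&\bar s\nu-\kappa_1\\
2&\nu a_2/b_1&k&0&\nu a_2/a_1&-q_1&-q_2-q_1\nu\\
3&\nu b_2/b_1&-r_1&r_2-r_1\nu&\nu b_2/a_1&\theta_1-1&r_2-\kappa_1+(\theta_1-1)\nu
\end{array}
\]
and let
\[
F(w):=\sum_{j:\,\ell_j=0}f_jw^{k_j},\qquad w>0.
\]
We say that \emph{the noise is negligible} if the following two requirements are met.
\begin{itemize}
\item If $\ell_3=0$, the drift of $Y$ dominates at $0$.
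\item At the origin, the drift of $X$ dominates at $0$. At infinity, it dominates at $\infty$ if $\ell_1=0$.
\end{itemize}

\begin{condition}\label{C}
We have $\ell_1,\ell_2,\ell_3\ge0$, and one of the following holds:
\begin{itemize}
\item[{\rm(i)}] $F(0+)<1$;
\item[{\rm(ii)}] $F(0+)=\infty$, $\min_{w>0}F(w)\le1$, and the noise is negligible.
\end{itemize}
\end{condition}

\begin{theorem}\label{Tinf}
$\PP\{X\to\infty\}>0$ if and only if one of the following holds:
\begin{itemize}
\item[{\rm(i)}] $q_1<0$ and $\bar s\ge0$;
\item[{\rm(ii)}] $q_1\ge0$, $\bar s>0$, and Condition \ref{C} holds at infinity.
\end{itemize}
\end{theorem}

At the origin the feedback creates a further obstruction. If $s>0$, the prey keeps the predator from falling far below $Y^\lambda$, where $\lambda:=\kappa_1/s$. From there the predator makes rare bursts up to the level $Y^\nu$, at which it can exhaust the prey. To measure their frequency, put $\psi_{i0}(\beta):=-\beta$, $\psi_{i1}(\beta):=\beta(\beta-1)$ and
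\[
\psi_{i2}(\beta):=\int_0^\infty[(1+z)^\beta-1-\beta z]\mu_i(\dd z)=\frac{\beta(\beta-1)\Gamma(\alpha_i-\beta)}{\Gamma(\alpha_i)\Gamma(2-\beta)},\qquad\beta<\alpha_i,
\]
with $\psi_{i2}(\beta):=\infty$ for $\beta\ge\alpha_i$. The Cram\'er exponent of the predator is
\[
\gamma:=\inf\{\beta>0:\psi(\beta)\ge0\}\in[1,\infty],\qquad\text{where}\quad\psi:=\sum_{j:\,e_{1j}=r_1}b_{1j}\psi_{1j}.
\]
When $s>0$ and $\lambda>\nu=(1-\theta_2)/k$, also put
\[
\gamma':=\alpha_1+\frac{\lambda(e_{12}-r_1)}{\lambda-\nu}\quad(\gamma':=\infty\text{ if }b_{12}=0),\qquad
\beta_*:=k\wedge\frac{r_2-\lambda r_1}{\lambda-\nu}.
\]
The exponent $\gamma'$ accounts for bursts made in a single jump.

\begin{theorem}\label{Tor}
Suppose that $\theta_2<1$. Then $X\to0$ and $Y\to0$ almost surely on $\{\zeta=\infty\}$. Moreover, $\PP\{\zeta=\infty\}>0$ if and only if all of the following hold:
\begin{itemize}
\item[{\rm(i)}] $r_2\ge0$, $k>0$, and Condition \ref{C} holds at the origin;
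\item[{\rm(ii)}] if $r_1<0$, then $s>0$ and $\kappa_1\kappa_2\ge s(1-\theta_2)$;
\item[{\rm(iii)}] if $s>0$ and $\lambda>\nu$, then $\gamma\wedge\gamma'>\beta_*$.
\end{itemize}
\end{theorem}

These results combine into the full classification.

\begin{theorem}\label{T1}
Suppose that the condition of Theorem \ref{T0} fails. Then $0<\PP\{\tau_0<\infty\}<1$ in the following two cases:
\begin{itemize}
\item[{\rm(a)}] {\rm(i)} or {\rm(ii)} of Theorem \ref{Tinf} holds;
\item[{\rm(b)}] $\theta_2<1$ and {\rm(i)--(iii)} of Theorem \ref{Tor} hold.
\end{itemize}
In every other case $\PP\{\tau_0<\infty\}=1$. In particular, the classification does not depend on $(X_0,Y_0)$.
\end{theorem}

\begin{example}
Let
\[
\dd X=(Y-bX)\dd t+\sqrt2X\dd B_1,\qquad \dd Y=-X^3\dd t+\sqrt2Y^3\dd B_2 .
\]
Here $\bar s<0$, $\lambda=1$, $\nu=1/3$, $\beta_*=3$ and $\gamma=1+b$. So extinction is certain if and only if $b\le2$. Now give $X$ a jump term with $\alpha_1=3/2$, $r_{12}=2$ and any $b_{12}>0$. This term is of lower order at zero and changes none of $r_1,b_1,\gamma$. But $\gamma'=9/4<3$, so extinction becomes certain for every $b$.
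\end{example}

\begin{example}
Let
\[
\dd X=(a_1Y-bX)\dd t+X^p\dd B_1,\qquad \dd Y=-a_2X\dd t+Y^2\dd B_2,
\]
with $b>0$. If $p>1$, then $F(w)=(a_1/w+a_2w)/b$, and extinction is certain if and only if $b^2<4a_1a_2$. If $p=1$, the noise is not negligible and extinction is always certain.
\end{example}

\begin{remark}
Let $\theta_2<1$ and $r_1,r_2\ge0$. The sufficient condition $r_2\kappa_2<r_1(r_2+1-\theta_2)$ for almost sure extinction in \cite{JXXY}, which goes back to \cite{RXYZ}, says that $k\le0$ or $\ell_3<0$. The threshold $(1-\theta_2)b_2<\kappa_2b_1$ of \cite{JXXY} is Condition \ref{C}(i) in the case where $\theta_1=1$ and all $e_{ij}=0$. The two Lyapunov criteria for non-explosion in \cite{JXXY} assume, among other things, that $0<q_i<\alpha_i$. By Theorem \ref{Tinf}, $q_1\ge0$ and $q_2>0$ suffice. Condition (iii) of Theorem \ref{Tor} has no counterpart in these papers. The probability-one problem for mutual enhancement is not considered here.
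\end{remark}

We now describe the proofs. Like \cite{RXYZ,XYZ1,XYZ2}, we apply the generator to test functions, in the spirit of Chen's criteria \cite{Chen}. For necessity we argue on the event of survival: each test function shows that some integral along the path is finite, and this controls the error term of the next one. At the critical value $\gamma=k$ the last test function is divided by the accumulated predation. We must also exclude survival along an unstable orbit of the drift. There we adapt the two-step scheme of Pemantle \cite{Pem} to noise that vanishes at the origin.

Section \ref{S2} contains the general criteria, and Section \ref{S3} the proofs of the theorems.

\section{Criteria for convergence and confinement}\label{S2}

Define the relative rates
\[
A_1:=a_1x^{\theta_1-1}y^{\kappa_1},\quad A_2:=a_2y^{\theta_2-1}x^{\kappa_2},\quad
G_{1j}:=b_{1j}x^{e_{1j}},\quad G_{2j}:=b_{2j}y^{e_{2j}},\quad G_i:=\sum_{j=0}^2G_{ij}.
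\]
For a function $g$ and a base point $(x,y)$, write $g_1(z):=g(x+xz,y)$ and $g_2(z):=g(x,y+yz)$ for $z\ge0$. A \emph{test function} is a $g\in C^2((0,\infty)^2)$ with $|g_i(z)|\le c(1+z)$ locally uniformly in $(x,y)$. By the scaling of $\mu_i$, the generator of \eqref{sde} is $\LL=\DD+\NN_1+\NN_2$, where
\begin{align*}
\DD g&:=(A_1-G_{10})x\partial_xg-(A_2+G_{20})y\partial_yg,\\
\NN_ig&:=G_{i1}g_i''(0)+G_{i2}\int_0^\infty[g_i(z)-g_i(0)-zg_i'(0)]\mu_i(\dd z).
\end{align*}
By It\^o's formula, $g(X_t,Y_t)-\int_0^t\LL g(X_u,Y_u)\dd u$ is a local martingale on $[0,\zeta)$. For $\chi\in C^2$ we have
\begin{equation}\label{convex}
\LL\chi(g)\ge\chi'(g)\LL g\quad\text{if $\chi$ is convex},\qquad \LL\chi(g)\le\chi'(g)\LL g\quad\text{if $\chi$ is concave}.
\end{equation}

We identify a function $f(x,y)$ with the process $f(X_t,Y_t)$. We write $\int f:=\int_0^\zeta f(X_t,Y_t)\dd t$, and call $f$ \emph{integrable} on an event if $\int|f|<\infty$ there. ``Eventually'' means on some interval $[t_0,\zeta)$. Statements about paths hold almost surely, and the constants in them may be random. The letters $c,c'$ denote positive constants that may change from line to line, and $\lesssim$, $\asymp$ denote bounds up to such constants.

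The first criterion is a continuous-time form of the Robbins--Siegmund lemma \cite{RS}.

\begin{proposition}\label{conv}
Let $g\ge0$ be a test function.
\begin{itemize}
\item[{\rm(i)}] On $\{\int(\LL g)^+<\infty\}$, $g$ has a finite limit and $\LL g$ is integrable.
\item[{\rm(ii)}] For $b>0$, $g\wedge b$ converges on $\{\int(\LL g)^+1_{\{g<b\}}<\infty\}$.
\end{itemize}
Part {\rm(i)} also holds for any nonnegative process that is the sum of a local martingale on $[0,\zeta)$ and the time integral of a drift, with this drift in place of $\LL g$.
\end{proposition}

\begin{proof}
Stop the process $g+\int_0^t(\LL g)^-+n-\int_0^t(\LL g)^+$ when the last integral reaches $n$. This gives a nonnegative local martingale on $[0,\zeta)$, which has a finite limit. Letting $n\to\infty$ proves (i). For (ii), take a nonnegative concave $\chi\in C^2$, strictly increasing on $[0,b]$ and constant afterwards. Then apply (i) and \eqref{convex} to $\chi(g)$.
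\end{proof}

If $g$ is bounded, (i) can also be applied to $\sup g-g$. So it is then enough that $(\LL g)^-$ be integrable.

For $d>0$ put $S_i(d):=G_{i1}d^{-2}+G_{i2}d^{-\alpha_i}$. This is the rate at which the noise changes the $i$-th coordinate by a relative amount $d$.

\begin{lemma}\label{noise}
Fix a base point, $d>0$ and $K\ge1$. Suppose that, for $i=1,2$, $|h_i|\le K$ on $[0,\infty)$ and $d|h_i'|+d^2|h_i''|\le K$ on $[0,d]$. The following hold with constants $c,m>0$ depending only on $K,\alpha_1,\alpha_2$.
\begin{itemize}
\item[{\rm(i)}] $|\NN_ih|\le cS_i(d)$ for $i=1,2$.
\item[{\rm(ii)}] If, for some $i$, $d|h_i'(0)|\ge1/K$ and $|\DD h|+S_1(d)+S_2(d)\le KS_i(d)$, then $\LL\e^{mh}\ge cS_i(d)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), split the integral at $z=d$ and use Taylor's formula on $[0,d]$. For (ii), put $D_l(z):=m[h_l(z)-h_l(0)]$. Then
\[
\e^{-mh}\LL\e^{mh}=m\LL h+\sum_{l=1,2}\Big[G_{l1}m^2h_l'(0)^2+G_{l2}\int_0^\infty(\e^{D_l}-1-D_l)\,\dd\mu_l\Big].
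\]
If $m\ge2K^2$, then $|D_i|\ge1/(2K)$ on $[d/m,2d/m]$. This interval has $\mu_i$-measure $c(m/d)^{\alpha_i}$. By (i), the right side is therefore at least $(cm^{\alpha_i}-c'm)S_i(d)$. Take $m$ large.
\end{proof}

The next criterion prevents a process from settling below a finite level that it keeps approaching.

\begin{proposition}\label{strip}
Let $H\in C^2((0,\infty)^2)$, let $R\ge0$ be continuous, and let $\Omega_0$ be an event on which $\int R=\infty$. Suppose that for each $n$ there are $m,c>0$ such that, eventually on $\Omega_0$,
\[
\LL\e^{m\arctan H}\ge cR\qquad\text{whenever }|H|\le n.
\]
Then $\limsup H\in\{-\infty,\infty\}$ on $\Omega_0$.
\end{proposition}

\begin{proof}
Let $g:=\e^{m\arctan H}$. Take a convex $\chi\in C^2$ that vanishes up to $\e^{-m\arctan n}$ and has $\chi'>0$ beyond this point. On $\Omega_0\cap\{|\limsup H|<n\}$ we eventually have $\LL\chi(g)\ge c\chi'(g)R\ge0$. By Proposition \ref{conv}, $\chi(g)$ converges and $\chi'(g)R$ is integrable. The limit of $\chi(g)$ is positive, and hence so is that of $\chi'(g)$. This contradicts $\int R=\infty$.
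\end{proof}

The last criterion produces events of positive probability.

\begin{proposition}\label{trap}
Let $O\subset(0,\infty)^2$ be open. Let $g\ge0$ be a test function with $\LL g\le0$ on $O$ and $\inf_Og<\inf_{O^c}g$. Then, from every initial point, $(X,Y)$ eventually stays in $O$ with positive probability.
\end{proposition}

\begin{proof}
Starting from $(x,y)\in O$, the probability of leaving $O$ before $\zeta$ is at most $g(x,y)/\inf_{O^c}g$. This is less than one on a nonempty open set. By the strong Markov property, it remains to show that every closed disc is hit with positive probability.

Use the coordinates $p=(\ln x,\ln y)$. Consider a disc with centre $p_0$, and a concentric annulus around it containing the initial point in its interior. Put $h:=-\arctan|p-p_0|^2$. Since $b_{i1}+b_{i2}>0$ for both $i$, Lemma \ref{noise}(ii) with $d=1$ gives $\LL\e^{mh}\ge c$ on the annulus. So the exit time is finite, and the mean of $\e^{mh}$ at exit is at least its initial value. As $\e^{mh}$ is smaller than that value on and beyond the outer circle, the exit is into the disc with positive probability.
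\end{proof}

\section{Proofs of the main results}\label{S3}

We begin with some facts used in all the proofs. We have $\LL\ln x=A_1-G_1$ and $\LL\ln y=-A_2-G_2$. For $\beta,\eta\le1$,
\begin{equation}\label{mono}
\LL(x^\beta y^\eta)=x^\beta y^\eta\Big[\beta A_1-\eta A_2+\sum_j\psi_{1j}(\beta)G_{1j}+\sum_j\psi_{2j}(\eta)G_{2j}\Big].
\end{equation}
Each $\psi_{ij}$ is positive on $(-\infty,0)$, negative on $(0,1)$, and equal to $-\beta+O(\beta^2)$ near $0$. Hence
\begin{equation}\label{yeps}
\LL y^\eps\le-c_\eps y^\eps(A_2+G_2),\qquad0<\eps<1.
\end{equation}
Moreover, if $M$ is a fixed product of powers of $x$ and $y$, then uniformly in $(x,y)$,
\begin{equation}\label{small}
\LL M^\beta=\beta M^\beta\big[\LL\ln M+O(|\beta|(G_1+G_2))\big],\qquad\beta\to0 .
\end{equation}
In estimates on sets where $y<y_0$, the constant $y_0$ is chosen last and as small as needed.

Part (ii) of the next lemma uses power martingales as in \cite{LYZ}. The integrability of $X^{\kappa_2}$ in part (iii) was observed in \cite{JXXY}.

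\begin{lemma}\label{basic}
\begin{itemize}
\item[{\rm(i)}] $Y$ has a finite limit, which is $0$ on $\{\zeta=\infty\}$. For each $\eps>0$, $Y^\eps(A_2+G_2)$ is integrable.
\item[{\rm(ii)}] For each $\eps>0$ and all $t<\zeta$,
\[
\Big|\ln X_t-\int_0^t(A_1-G_1)\Big|\le\eps\int_0^tG_1+O(1),\qquad
\Big|\ln Y_t+\int_0^t(A_2+G_2)\Big|\le\eps\int_0^tG_2+O(1).
\]
\item[{\rm(iii)}] $X$ has a limit in $[0,\infty]$ on $\{\zeta<\infty\}$. If $\theta_2<1$, then $X^{\kappa_2}$ is integrable and $X\to0$ on $\{\zeta=\infty\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Convergence and integrability in (i) follow from \eqref{yeps} and Proposition \ref{conv}. If $\zeta=\infty$, a positive limit would contradict the integrability of $Y^\eps G_2$.

The positive local martingale $X_t^\beta\exp(-\int_0^tx^{-\beta}\LL x^\beta)$ has bounded paths. Taking small $\beta$ of both signs gives the first bound in (ii). The second is proved in the same way.

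Let $\phi\in C^2$ be nondecreasing, equal to $0$ on $(0,x_1]$ and to $1$ on $[x_2,\infty)$. Then $\LL\phi(x)\ge-c1_{\{x\ge x_1\}}$. So $\phi(X)$ converges if $\zeta<\infty$ or if $X^{\kappa_2}$ is integrable. When $\theta_2<1$, the latter holds by (i) with $\eps=1-\theta_2$. Letting $x_1<x_2$ range over the positive rationals gives (iii).
\end{proof}

Part (ii) has the following consequences:
\begin{equation}\label{clock}
\begin{aligned}
X\to0&\ \Longrightarrow\ \textstyle\int G_1=\infty\ \text{ and }\ A_1/G_1\not\to\infty,\\
X\to\infty&\ \Longrightarrow\ \textstyle\int A_1=\infty\ \text{ and }\ A_1/G_1\not\to0,\\
Y\to0&\ \Longrightarrow\ \textstyle\int(A_2+G_2)=\infty .
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{T0}}

For $x\le1$ we have $A_1/G_1\asymp x^{-s}y^{\kappa_1}$. So if $r_1<0$, $s\le0$ and $0<\eps<1\wedge|r_1|$, there is $y_1>0$ such that
\begin{equation}\label{xeps}
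\LL x^\eps\le-cx^{\eps+r_1}\le-c,\qquad x\le1,\ y\le3y_1 .
\end{equation}

\begin{lemma}\label{axes}
\begin{itemize}
\item[{\rm(i)}] If $r_2<0$, then $\zeta<\infty$.
\item[{\rm(ii)}] If $r_1\ge0$ or $s>0$, then $Y\to0$ on $\{X\to0\}$.
\item[{\rm(iii)}] If $r_1<0$ and $s\le0$, then $X\to\infty$ on $\{\zeta=\infty\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The process $Y^{-r_2}G_2$ is integrable and bounded away from zero.

(ii) If $X\to0$ and $\lim Y>0$, then $\zeta<\infty$. Moreover, $G_1$ is bounded when $r_1\ge0$, and $A_1/G_1\to\infty$ when $s>0$. Both contradict \eqref{clock}.

(iii) By (i) we may assume $r_2\ge0$. On $\{\zeta=\infty\}$, $X^\eps\wedge1$ converges by \eqref{xeps} and Proposition \ref{conv}(ii). By Proposition \ref{conv}(i) the limit cannot be less than $1$. Thus $H:=-\ln x$ satisfies $\limsup H\le0$. By Lemma \ref{noise}(ii) with $d=1$ and $i=1$, Proposition \ref{strip} applies with $R=1$. Hence $H\to-\infty$.
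\end{proof}

Fix a nonnegative $\phi_0\in C^2$ with $\phi_0(2)=0$ and $\phi_0=1$ outside $(1,3)$.

\begin{proof}[Proof of Theorem \ref{T0}]
Suppose that the stated condition holds. On $\{\tau_0<\infty\}$ we have $Y\to0$ by Lemma \ref{axes}(ii), while $A_2+G_2$ is bounded. By \eqref{clock} this event is null.

Conversely, if $r_2<0$ or $\theta_2<1$, take $g:=y^\eps+\phi_0(x)$ and $O:=(1,3)\times(0,y_0)$. If $r_1<0$ and $s\le0$, take $g:=x^\eps+\phi_0(y/y_1)$ and $O:=(0,x_0)\times(y_1,3y_1)$. For small $\eps$ and then small $x_0,y_0$, \eqref{yeps} and \eqref{xeps} give $\LL g\le-1$ on $O$. By Proposition \ref{trap}, the process eventually stays in the bounded set $O$ with positive probability. On that event $\zeta<\infty$ by Proposition \ref{conv}(i).
\end{proof}

\subsection{Proof of Theorem \ref{Tinf}}

\subsubsection{Preliminaries}

Here we treat both settings of Condition \ref{C} at once. Put
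\[
(\xi,T_0,T_1):=(x,G_1,A_1)\ \text{ at the origin},\qquad(\xi,T_0,T_1):=(1/x,A_1,G_1)\ \text{ at infinity}.
\]
In both cases let $T_2:=\nu A_2$, $T_3:=\nu G_2$, $T:=T_0+T_1+T_2+T_3$, and
\[
W:=\xi y^{-\nu},\qquad Z:=\ln W,\qquad E:=\{\xi\to0,\ Y\to0\}.
\]
Then $\LL Z=T_1+T_2+T_3-T_0$. For some $\delta_0>0$ and all $\xi,y\le1$,
\begin{equation}\label{ratio}
T_j/T_0=f_jW^{k_j}y^{\ell_j}\big(1+O(\xi^{\delta_0}+y^{\delta_0})\big)\quad\text{and}\quad T_j/T_0\asymp W^{k_j}y^{\ell_j},\qquad j=1,2,3.
\end{equation}
The table and the choice of $\nu$ show that
\begin{equation}\label{signs}
k_j>0\text{ implies }\ell_j\ge0;\qquad k_j>0=\ell_j\text{ for some }j;\qquad(k_1,\ell_1)\ne(0,0).
\end{equation}

A \emph{strip} is a set $\{|Z|\le n,\ y<y_0\}$. Suppose that all $\ell_j\ge0$. Then on each strip
\begin{equation}\label{dij}
T\asymp T_0,\qquad G_{ij}\asymp y^{\delta_{ij}}T_0\quad(i,j\in\{1,2\},\ b_{ij}>0),
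\end{equation}
with exponents $\delta_{ij}\ge0$. The noise is negligible exactly when all $\delta_{ij}>0$.

At infinity $W$ has no upward jumps, and we put $J:=0$. At the origin its upward jumps have intensity $J\mu_1(\dd z)$, where
\[
J:=b_{12}x^{r_{12}}y^{-\nu\alpha_1}=G_{12}W^{\alpha_1}.
\]

\begin{lemma}\label{nec}
\begin{itemize}
\item[{\rm(i)}] On $E$, $\int T_0=\infty$, $W$ is bounded and $J$ is integrable.
\item[{\rm(ii)}] Suppose that all $\ell_j\ge0$. If the noise is not negligible, or if $F>1$ everywhere, then $W\to0$ on $E$.
\item[{\rm(iii)}] If $\PP(E)>0$, then Condition \ref{C} holds.
\end{itemize}
\end{lemma}

\begin{proof}
We work on $E$. By \eqref{clock}, $\int T_0=\infty$. By Lemma \ref{basic}(ii),
\begin{equation}\label{grow}
\liminf\frac{T_1+T_2+T_3}{T_0}>1\quad\Longrightarrow\quad Z_t\ge c\int_0^tT-O(1)\to\infty .
\end{equation}

(i) Take $j$ with $k_j>0=\ell_j$. For large $K$ we have $T_j\ge2T_0$, and hence $\LL Z\ge T/3$, on $\{W>K,\ \xi,y\le1\}$. By \eqref{small}, $\LL W^{-\beta}\le0$ there for small $\beta>0$. So $W^{-\beta}\wedge K^{-\beta}$ converges, and $W$ is either bounded or tends to infinity. In the second case \eqref{ratio} and \eqref{grow} give
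\[
T_0\lesssim W^{-k_j}T\lesssim T\exp\Big(-c\int_0^tT\Big).
\]
Then $T_0$ is integrable, a contradiction.

The number of jumps of $W$ larger than $n$ has compensator $cn^{-\alpha_1}\int_0^tJ$. There are no such jumps on $\{\sup W\le n\}$. So $J$ is integrable there, by the conditional Borel--Cantelli lemma.

(ii) If some $\delta_{ij}=0$, then Lemma \ref{noise}(ii) with $d=1$ gives $\LL\e^{m\arctan Z}\ge cT_0$ on each strip. If all $\delta_{ij}>0$ and $F>1$, the same bound follows from \eqref{convex} and
\[
\LL\arctan Z=T_0\Big[\frac{F(W)-1}{1+Z^2}+o(1)\Big],\qquad y\to0 .
\]
Proposition \ref{strip} and (i) now give $Z\to-\infty$.

(iii) If $\ell_j<0$, then $k_j\le0$. So $T_j/T_0\to\infty$ by (i), and \eqref{grow} contradicts (i). Hence all $\ell_j\ge0$.

We claim that $W\not\to0$ when $F(0+)\ge1$. For $F(0+)>1$ this follows from \eqref{ratio} and \eqref{grow}. Let $F(0+)=1$. The $f_j$ with $k_j=\ell_j=0$ then sum to one, and these indices lie in $\{2,3\}$ by \eqref{signs}. Thus on $\{W\le1,\ y<y_0\}$ we have $T_0\lesssim A_2+G_2$, and $\LL Z\ge-cy^\eps T_0$ for some $\eps>0$. Take a nonnegative $\phi\in C^2$ that equals $\ln(3/w)$ for $w\le2$ and is constant for $w\ge3$. On the same set,
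\[
\LL\phi(W)=-\LL Z+O(J)\le cy^\eps(A_2+G_2)+cJ .
\]
The right side is integrable. If $W\to0$, then $\phi(W)\to\infty$, contrary to Proposition \ref{conv}(i). This proves the claim.

So if $F(0+)\ge1$, part (ii) shows that the noise is negligible and that $F(w)\le1$ for some $w$. If $F$ contained no negative power, it would be strictly increasing by \eqref{signs}, which is impossible. Hence $F(0+)=\infty$.
\end{proof}

We turn to the converse. At the origin with $s>0$, put $U:=xy^{-\lambda}$. For $x\le1$,
\begin{equation}\label{U}
W=Uy^{\lambda-\nu},\qquad A_1=a_1y^{\lambda r_1}U^{\theta_1-1},\qquad G_1\asymp y^{\lambda r_1}U^{r_1}\asymp U^sA_1 .
\end{equation}
We call the following case of the setting at the origin the \emph{burst regime}:
\begin{equation}\label{burst}
s>0,\qquad\lambda>\nu,\qquad r_2>\lambda r_1 .
\end{equation}
It is treated in Section \ref{S33}.

\begin{lemma}\label{suff}
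Suppose that Condition \ref{C} holds, either at infinity, or at the origin outside the burst regime. Then $W$ is bounded with positive probability.
\end{lemma}

\begin{proof}
We apply Proposition \ref{trap} on $O:=\{W<w_0,\ y<y_0\}$.

\emph{Case 1: Condition \ref{C}(i) holds.} For small $w_0$, the terms $T_j$ with $j\ge1$ and $k_j\ge0$ sum to at most $(1-c)T_0$ on $O$. If $k_j<0$, then $\ell_j>0$. So $T_j\lesssim y^{\ell_j/2}T_0$ unless $W\le y^{\ell_j/(2|k_j|)}$. In the latter case, for $j\in\{2,3\}$ and $\eps$ small compared with $\beta$, the term $W^\beta T_j$ is absorbed by \eqref{yeps}. Hence \eqref{small} gives, for small $\beta$ and then all small $\eps$,
\begin{equation}\label{wide}
\LL(W^\beta+y^\eps)\le-c\beta W^\beta T_0-c'y^\eps G_2+2\beta W^\beta T_11_{\{k_1<0\}}\qquad\text{on }O.
\end{equation}
If $k_1\ge0$, the function $W^\beta+y^\eps$ is as required.

If $k_1<0$, we are at the origin with $s>0$ and $\lambda>\nu$. Since \eqref{burst} fails, $r_2\le\lambda r_1$. Let
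\[
h:=W^\beta U^{-2\beta}=x^{-\beta}y^{\beta(2\lambda-\nu)} .
\]
For small $\beta$, \eqref{mono} gives $\LL h\le h(-\beta A_1+cG_1)$. By \eqref{U}, there are $0<u_0<u_1$ such that $2\beta W^\beta A_1+\LL h$ is negative for $U\le u_0$, and is absorbed by the first term of \eqref{wide} for $U\ge u_1$. For $u_0\le U\le u_1$ it is at most $cy^{\beta(\lambda-\nu)+\lambda r_1}\lesssim y^{\beta(\lambda-\nu)}G_2$. This is absorbed by the second term if $\eps<\beta(\lambda-\nu)$. So $g:=W^\beta+y^\eps+h$ satisfies $\LL g\le0$ on $O$. It tends to zero along $U=1$ and is bounded away from zero on $O^c$.

\emph{Case 2: Condition \ref{C}(ii) holds.} Now $F$ contains a positive and a negative power. Let $w_0$ be its minimum point and $\tilde Z:=\ln(W/w_0)$. At least one of $\ell_2,\ell_3$ vanishes and the noise is negligible, so $R:=A_2+G_{20}\asymp T_0$ on strips. Since $F(w_0)\le1$ and $F'(w_0)=0$, there is $\delta>0$ such that on strips
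\begin{equation}\label{narrow}
\DD\tilde Z\le c(\tilde Z^2+y^\delta)T_0,\qquad G_{i1}+G_{i2}\lesssim y^\delta T_0\quad(i=1,2).
\end{equation}
For $i=1$ the second bound holds on all of $O$. Indeed, $G_{1j}/T_0$ is comparable to a power of $y$ times a nonnegative power of $\xi$.

Let $\phi\in C^2$ be nondecreasing, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For small $\eps<\delta/4$ put
\[
h:=\phi\big((1+y^{-\eps})\tilde Z\big).
\]
Where $\phi'\ne0$ we have $-\tilde Z\asymp y^\eps$. Therefore, at such points of $O$,
\[
\DD\big[(1+y^{-\eps})\tilde Z\big]=(1+y^{-\eps})\DD\tilde Z+\eps y^{-\eps}\tilde ZR\le(cy^\eps-c')T_0\le0 .
\]
Thus $\DD h\le0$ on $O$. Also $\NN_2h=0$ when $\tilde Z\le-2$, because jumps of $Y$ decrease $\tilde Z$. Lemma \ref{noise}(i) with $d=y^\eps$, together with \eqref{narrow}, gives
\[
\LL h\le cy^{\delta-2\eps}T_0\qquad\text{on }O.
\]

As $F(0+)=\infty$, there is $w_1<w_0\wedge1$ with $\LL Z\ge T/3$ on $O\cap\{W\le w_1\}$. There \eqref{small} gives $\LL(y^{2\eps}W^{-\eps})\le-cy^{2\eps}T_0$. On the rest of $O$ we have $\LL(y^{2\eps}W^{-\eps})=O(y^{2\eps}T_0)$ and $\LL y^\eps\le-cy^\eps T_0$. Since $\delta-2\eps>2\eps$, the function
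\[
g:=h+y^{2\eps}W^{-\eps}+y^\eps
\]
satisfies $\LL g\le0$ on $O$. It tends to zero along $\tilde Z=-2$, and $g\ge y_0^\eps$ on $O^c$.
\end{proof}

\subsubsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{Tinf}]
Suppose that $\PP\{X\to\infty\}>0$. For $x\ge1$ we have $A_1/G_1\asymp x^{\bar s}y^{\kappa_1}$, so \eqref{clock} gives $\bar s\ge0$. Assume $q_1\ge0$. If $X\to\infty$ and $\lim Y>0$, then eventually $A_1\lesssim YA_2$. This is integrable, contrary to \eqref{clock}. So $Y\to0$ on $\{X\to\infty\}$. Now \eqref{clock} gives $\bar s>0$, and Lemma \ref{nec}(iii) gives (ii).

Conversely, assume (i) and take $0<\eps<-q_1$. For large $y_1$, on $[1,\infty)\times(y_1,3y_1)$ we have
\[
\LL x^{-\eps}\le-cx^{\theta_1-1-\eps},\qquad|\LL\phi_0(y/y_1)|\lesssim x^{\kappa_2}.
\]
Since $\theta_1-1-\eps>\kappa_2$, Proposition \ref{trap} applies to $x^{-\eps}+\phi_0(y/y_1)$ on $(x_0,\infty)\times(y_1,3y_1)$ for large $x_0$. By Lemma \ref{basic}, a path on which both coordinates stay bounded away from zero must explode.

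Under (ii), $XY^\nu$ stays bounded away from zero with positive probability, by Lemma \ref{suff}. On this event, $Y\to0$ forces $X\to\infty$. If instead $\lim Y>0$, the path explodes as before.
\end{proof}

\subsection{Proofs of Theorems \ref{Tor} and \ref{T1}}\label{S33}

The lemmas of this subsection are in the setting at the origin, so $E=\{X\to0,\ Y\to0\}$.

\subsubsection{Preliminaries}

The first lemma shows that the predator cannot spend most of its time far below $Y^\lambda$.

\begin{lemma}\label{floor}
Suppose that $s>0$ and $\lambda r_1<\sigma\wedge r_2$. There are $u_0>0$ and a test function $g\ge0$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] For each $u>0$, $g\to0$ as $y\to0$, uniformly on $\{U\ge u\}$.
\item[{\rm(ii)}] On $\{g<1,\ x\le1,\ y<y_0\}$ we have $\LL g\le-cy^\sigma(1+U^{-1})+c'y^\sigma1_{\{U\ge u_0\}}$.
\item[{\rm(iii)}] On $E$, if $Y^\sigma1_{\{U\ge u_0\}}$ is integrable, then so is $Y^\sigma(1+U^{-1})$.
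\end{itemize}
\end{lemma}

\begin{proof}
Put $\eta:=\sigma-\lambda r_1>0$. Choose $m\ge2\vee\theta_1\vee r_1$ and $0<\eps<\eta\wedge1$ such that
\[
\eps+\theta_1\eta/m<r_2-\lambda r_1 .
\]
Let $h:=y^\eta U^{-m}=x^{-m}y^{\eta+\lambda m}$ and $p:=1\vee(\eta+\lambda m)$. Take a bounded nondecreasing $\chi\in C^2$ with $\chi(t)=t$ on $[0,2]$, and set
\[
g:=\chi(h)+y^{\eps/(2p)}.
\]
Then (i) is clear.

For (ii), note that $g<1$ implies $h<1$, and that jumps of $X$ decrease $h$. So the terms of $\LL\chi(h)$ acting on $x$ sum to $h(-mA_1+O(G_1))$. By \eqref{U}, there is $u_0\in(0,1)$ such that for $U<u_0$ this sum is at most
\[
-hA_1=-a_1y^\sigma U^{\theta_1-1-m}\le-a_1y^\sigma U^{-1}.
\]
For $U\ge u_0$ it is at most $cy^\sigma U^{r_1-m}\lesssim y^\sigma$.

The drift acting on $y$ contributes a negative term. Use Taylor's formula for $z\le1$, and $\chi(t)\lesssim t^{1/p}$ for $z>1$. This gives $|\NN_2\chi(h)|\lesssim h^{1/p}G_2$. If $h\le y^\eps$, this term is absorbed by $\LL y^{\eps/(2p)}$. If $y^\eps<h<1$, then $y^{\eta/m}<U<y^{(\eta-\eps)/m}<u_0$, and hence
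\[
hA_1\ge a_1y^{\eps+\lambda r_1+\theta_1\eta/m}.
\]
As $G_2\asymp y^{r_2}$, we get $|\NN_2\chi(h)|\le hA_1/2$. This proves (ii).

Under the assumption in (iii), $g\wedge1$ converges by Proposition \ref{conv}(ii). By \eqref{clock} and \eqref{U}, $\limsup U>0$. So the limit is zero, by (i). Thus (ii) eventually applies, and Proposition \ref{conv}(i) gives the claim.
\end{proof}

In the burst regime $\ell_1,\ell_3>0$, so $F(w)=f_2w^k$. If the noise is negligible, the drift has an unstable orbit along which $F(W)\to1$. The next lemma shows that the process does not follow it.

\begin{lemma}\label{sep}
In the burst regime, $W\to0$ on $E$.
\end{lemma}

\begin{proof}
By Lemma \ref{nec}(ii) we may assume that the noise is negligible. Then $G_{10}=b_1x^{r_1}$, and $R:=A_2+G_{20}\asymp A_2\asymp T_0$ on strips.

\emph{Step 1: the unstable orbit.} Put $v:=\ln(1/y)$. Then $\DD v=R$ and $\DD Z=R\varphi(Z,v)$, where
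\[
\varphi(z,v):=\nu-\frac{b_1-a_1\e^{-sz-\ell_1v}}{a_2\e^{kz}+b_{20}\e^{-r_1z-(e_{20}-\nu r_1)v}} .
\]
As $v\to\infty$, $\varphi$ converges with its derivatives to $\nu-(b_1/a_2)\e^{-kz}$, locally uniformly in $z$. Fix a large $n$. For $|z|\le n$ and $v\ge v_0$, with $v_0$ large,
\[
\varphi(-n,v)<0<\varphi(n,v),\qquad\partial_z\varphi\asymp1,\qquad\nu-\varphi\asymp1 .
\]
The solution of $\omega'=\varphi(\omega,v)$ with $\omega(v_1)=0$ therefore stays in $[-n,n]$ on $[v_0,v_1]$. Letting $v_1\to\infty$ along a subsequence yields a solution $\omega:[v_0,\infty)\to[-n,n]$. Its first two derivatives are bounded, and we extend it to a $C_b^2$ function on $\mathbb R$.

Put $\Delta:=Z-\omega(v)$. On the strip $\{|Z|\le n,\ y<y_0\}$,
\begin{equation}\label{Delta}
\DD\Delta=\vartheta R\Delta\ \text{ with }\vartheta\asymp1,\qquad x\partial_x\Delta=1,\qquad-y\partial_y\Delta=\nu-\omega'\asymp1 .
\end{equation}
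Let $E_n$ be the part of $E$ on which eventually $|Z|\le n$. In Steps 2 and 3 we show that $\PP(E_n)=0$.

\emph{Step 2: the noise moves the process off the orbit.} Let $\rho>0$ be the smallest of the numbers $\delta_{i1}/2$ and $\delta_{i2}/\alpha_i$ from \eqref{dij}. Then $S_1(y^\rho)+S_2(y^\rho)\asymp R$ on the strip. Put $H:=y^{-\rho}\Delta$, so that $\DD H=(\vartheta+\rho)RH$. By \eqref{Delta}, on any part of the strip where $H$ is bounded and $y$ is small, $\arctan H$ satisfies the assumptions of Lemma \ref{noise}(ii) with $d=y^\rho$. Proposition \ref{strip} gives $\limsup|H|=\infty$ on $E_n$.

\emph{Step 3: the drift carries it away.} Let $g$ be either of the functions
\[
(1+H^2)^{-1/2},\qquad y^{-\rho}(1+H^2)^{-1/2}=(y^{2\rho}+\Delta^2)^{-1/2}.
\]
Consider points of the strip with $|H|\ge M$, where $M$ is large. There
\[
\DD g\le gR\Big[\rho-(\vartheta+\rho)\frac{H^2}{1+H^2}\Big]\le-cgR .
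\]
Jumps do not decrease $y$, so $g_i(z)\le2|H|g$ for all $z\ge0$, with $H$ and $g$ evaluated at the base point. Take $d:=c'|\Delta|\le1$, with $c'$ so small that $\Delta$ changes by at most $|\Delta|/2$ for $z\in[0,d]$. On this interval $d|g_i'|+d^2|g_i''|\lesssim g$. Lemma \ref{noise}(i), applied after division by the number $|H|g$, gives
\[
|\NN_ig|\lesssim|H|g\,S_i(c'|H|y^\rho)\lesssim|H|^{1-\alpha_i}gR .
\]
Hence $\LL g\le-cgR$ at these points, if $M$ is large enough.

For the first function, Proposition \ref{conv}(ii) and Step 2 now show that $|H|\to\infty$ on $E_n$. The second function is bounded away from zero on the strip, so Proposition \ref{conv}(i) shows that $R$ is integrable on $E_n$. This contradicts $\int T_0=\infty$. So $\PP(E_n)=0$ for all large $n$. As $W$ is bounded on $E$, we get $\liminf W=0$ there.

\emph{Step 4: convergence.} Take any $w>0$ with $F(2w)<1$. Let $\phi\in C^2$ be nondecreasing, equal to $0$ on $(0,w]$ and to $1$ on $[2w,\infty)$. For $W\le w/2$ we have $\LL\phi(W)=O(J)$. On strips we have $\DD\phi(W)\le0$, and $|\NN_i\phi(W)|\lesssim y^\rho A_2$ by Lemma \ref{noise}(i). These bounds are integrable on $E$. So $\phi(W)$ converges, and its limit must be zero. Hence $\limsup W\le2w$, and we let $w\to0$.
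\end{proof}

\subsubsection{Bursts of the predator}

Assume \eqref{burst}, so that $\beta_*>0$. Put $\sigma(\beta):=\lambda r_1+(\lambda-\nu)\beta$. Then
\begin{equation}\label{scales}
W^\beta A_1=a_1y^{\sigma(\beta)}U^{\beta+\theta_1-1},\qquad A_2=a_2x^{r_1}W^k=a_2y^{\sigma(k)}U^{\kappa_2},\qquad J=b_{12}y^{\sigma(\gamma')}U^{r_{12}},
\end{equation}
and
\begin{equation}\label{sstar}
\sigma(\beta_*)=r_2\wedge\sigma(k)=r_2\wedge(\lambda\kappa_2+\theta_2-1).
\end{equation}
The function $\psi$ is convex, with $\psi(0)=0>\psi'(0)$. If it contains the jump term, it tends to infinity as $\beta\uparrow\alpha_1$. So $\psi<0$ on $(0,\gamma)$. If $\gamma<\infty$, then $\psi$ is finite near $\gamma$ and $\psi(\gamma)=0<\psi'(\gamma)$.

For $\beta>0$ let $\Phi_\beta\in C^2$ be nondecreasing, equal to $w^\beta$ on $(0,1/2]$ and constant on $[1,\infty)$. If $\gamma<\infty$, let $\Lambda\in C^2$ be nonnegative, equal to $w^\gamma\ln(1/w)$ on $(0,1/2]$ and constant on $[1,\infty)$.

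\begin{lemma}\label{est}
There is $\delta>0$ such that the following hold for $W\le1/4$ and $y\le1$.
\begin{itemize}
\item[{\rm(i)}] If $\beta>0$ and $\psi(\beta)<\infty$, then
\[
\LL\Phi_\beta(W)=W^\beta\big[x^{r_1}(\psi(\beta)+O(W^\delta))+\beta A_1+\tilde G\big]+O(J),\qquad\text{where }0\le\tilde G\lesssim G_2 .
\]
\item[{\rm(ii)}] If $\gamma<\infty$, then
\[
\LL\Lambda(W)\le W^\gamma x^{r_1}\big(-\psi'(\gamma)+O(W^\delta)\big)+\gamma W^\gamma A_1\ln(1/W)+c(G_2+J).
\]
\item[{\rm(iii)}] If $0<\beta<\gamma$ and $\beta\le\gamma'$, then for small $w_0$,
\[
\LL\Phi_\beta(W)\le-cW^\beta G_1+c'y^{\sigma(\beta)}U^{-1}\qquad\text{on }\{W<w_0,\ y<y_0\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $2\delta$ be the smallest of $k$ and the positive differences $e_{1j}-r_1$. Since $x\le W$, both $A_2$ and the $G_{1j}$ with $e_{1j}>r_1$ are $O(x^{r_1}W^{2\delta})$.

(i) Jumps of $Y$ decrease $W$. So all terms except the jump term of $X$ are computed as in \eqref{mono}, with $\tilde G=\sum_j\psi_{2j}(-\nu\beta)G_{2j}$. The jump term of $X$ equals $J\,I(W)$, where
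\[
I(w):=\int_0^\infty[\Phi_\beta(w+z)-\Phi_\beta(w)-z\Phi_\beta'(w)]\mu_1(\dd z).
\]
If $\beta<\alpha_1$, then $I(w)=\psi_{12}(\beta)w^{\beta-\alpha_1}+O(1)$, because the truncation affects only $z\ge1/4$. Splitting the integral at $w$ and $1$ gives $I(w)=O(1)$ for $\beta>\alpha_1$, and $I(w)=O(\ln(1/w))$ for $\beta=\alpha_1$. In the last case, $\psi(\beta)<\infty$ forces $e_{12}>r_1$ or $b_{12}=0$. Since $J=G_{12}W^{\alpha_1}$, assertion (i) follows in each case.

(ii) The computation is the same, with at most one more factor $\ln(1/W)$ in the lower-order terms. The terms with $e_{1j}=r_1$ contribute, up to $O(J)$,
\[
-x^{r_1}\partial_\beta\big[W^\beta\psi(\beta)\big]_{\beta=\gamma}=-x^{r_1}W^\gamma\psi'(\gamma).
\]
The terms containing the $G_{2j}$ are $O(G_2W^\gamma\ln(1/W))=O(G_2)$.

(iii) We use (i), where now $\psi(\beta)<0$. First let $U\ge u_1\ge1$, so that $y^\lambda\le x\le y^\nu$. Then
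\[
A_1/G_1\lesssim U^{-s},\qquad G_2/G_1\lesssim y^{r_2-\lambda r_1}+y^{\ell_3}.
\]
If $b_{12}>0$, put $d_0:=e_{12}-r_1$, so that $J/(W^\beta G_1)\lesssim x^{d_0}W^{\alpha_1-\beta}$. When $d_0=0$ we have $\beta<\gamma<\alpha_1$, and this ratio is small with $w_0$. When $d_0>0$ we have
\[
x^{d_0}W^{\alpha_1-\beta}\le x^{d_0}W^{\alpha_1-\gamma'}=U^{-\nu d_0/(\lambda-\nu)}.
\]
So for large $u_1$ and small $w_0,y_0$, the term containing $\psi(\beta)$ absorbs all the others. For $U\le u_1$, \eqref{scales} and $r_2>\lambda r_1$ give $W^\beta(A_1+G_2)+J\lesssim y^{\sigma(\beta)}U^{-1}$.
\end{proof}

\begin{lemma}\label{core}
In the burst regime the following hold.
\begin{itemize}
\item[{\rm(i)}] If $\gamma\wedge\gamma'>\beta_*$, then $W$ is bounded with positive probability.
\item[{\rm(ii)}] If $0<\beta\le\beta_*\wedge\gamma'$ and $\beta<\gamma$, then there is $u_0>0$ such that $\int Y^{\sigma(\beta)}1_{\{U\ge u_0\}}=\infty$ on $E$.
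\item[{\rm(iii)}] If $\gamma\wedge\gamma'\le\beta_*$, then $\PP(E)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $\beta_*<\beta<\gamma\wedge\gamma'$, and let $g$ be given by Lemma \ref{floor} with $\sigma=\sigma(\beta)$. For large $K$ and $0<\eps<1\wedge(\sigma(\beta)-\sigma(\beta_*))$ put
\[
V:=\Phi_\beta(W)+Kg+y^\eps,\qquad O:=\{W<w_0,\ y<y_0,\ g<1\}.
\]
By Lemmas \ref{floor}(ii) and \ref{est}(iii),
\[
\LL V\le cy^{\sigma(\beta)}1_{\{U\ge u_0\}}-c'y^\eps(A_2+G_2)\qquad\text{on }O.
\]
For $U\ge u_0$, \eqref{scales} and \eqref{sstar} give $A_2+G_2\gtrsim y^{\sigma(\beta_*)}$. So $\LL V\le0$ on $O$. Also $V$ tends to zero along $U=1$ and is bounded away from zero on $O^c$. Proposition \ref{trap} applies.

(ii) Take $u_0$ from Lemma \ref{floor} with $\sigma=\sigma(\beta)$, and work on the part of $E$ where the integral is finite. There $Y^{\sigma(\beta)}(1+U^{-1})$ is integrable. Since $\sigma(\beta)\le r_2$, so is $G_2$. By Lemmas \ref{sep} and \ref{est}(iii) and Proposition \ref{conv}, $W^\beta G_1$ is integrable. Since $\beta\le k$, so is $A_2$. This contradicts \eqref{clock}.

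(iii) On $E$ we know that $W\to0$ and that $J$ is integrable. If $\gamma'<\gamma$, then by \eqref{scales} this contradicts (ii) with $\beta=\gamma'$. So assume $\gamma\le\gamma'$. Then $\gamma\le\beta_*$, that is, $\gamma\le k$ and $\sigma(\gamma)\le r_2$. We work on $E$.

Choose $\beta\in(\gamma,\gamma+\delta]$ with $0<\psi(\beta)<\infty$. By Lemma \ref{est}(i), eventually
\[
\LL\Phi_\beta(W)\ge cW^\beta G_1-c'J,\qquad\LL\Phi_\gamma(W)\ge\gamma W^\gamma A_1-c'(W^\beta G_1+J).
\]
Both test functions are bounded. By Proposition \ref{conv}, the first inequality shows that $W^\beta G_1$ is integrable. The second then shows that $W^\gamma A_1$ is integrable. Since $\gamma+\theta_1-1\ge0$, \eqref{scales} and Lemma \ref{floor}(iii) show that $Y^{\sigma(\gamma)}(1+U^{-1})$ is integrable. In particular, $G_2$ is integrable.

Put $Q_t:=1+\int_0^tA_2$. By Lemma \ref{basic}(ii), $\ln(1/Y)=Q+O(1)$, so $Q\to\infty$. We have
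\[
\ln(1/W)=(\lambda-\nu)\ln(1/y)+\ln(1/U),\qquad W^\gamma A_1\ln(1/U)\le a_1y^{\sigma(\gamma)}U^{-1}.
\]
Also $A_2\lesssim x^{r_1}W^\gamma$, because $\gamma\le k$. Hence Lemma \ref{est}(ii) eventually gives
\[
Q^{-1}\LL\Lambda(W)\le-cA_2/Q+c'\big[W^\gamma A_1+Y^{\sigma(\gamma)}U^{-1}+G_2+J\big].
\]
The bracket is integrable. As $Q$ is continuous and increasing, the drift of the nonnegative process $\Lambda(W)/Q$ is at most $Q^{-1}\LL\Lambda(W)$. By Proposition \ref{conv}, $\int A_2/Q=\lim\ln Q$ is finite. This is a contradiction.
\end{proof}

\subsubsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{Tor}]
The first assertion is in Lemma \ref{basic}.

Suppose that $\PP\{\zeta=\infty\}>0$. By Lemma \ref{axes}, $r_2\ge0$, and either $r_1\ge0$ or $s>0$. On $\{\zeta=\infty\}$, $X^{\kappa_2}$ is integrable and $G_1\asymp X^{r_1}$ is not, so $k>0$. Lemma \ref{nec}(iii) now gives (i).

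If (ii) fails, then $r_1<0<s$ and $\eps:=1-\theta_2-\lambda\kappa_2>0$. By Lemma \ref{basic}(i), $Y^\eps A_2=a_2U^{\kappa_2}$ is integrable. Lemma \ref{floor}(iii) with $\sigma=0$ then gives $\zeta<\infty$ on $E$, a contradiction.

If (iii) fails, then $\beta_*\ge\gamma\wedge\gamma'\ge1$. So we are in the burst regime, and Lemma \ref{core}(iii) gives $\PP(E)=0$. This is again a contradiction.

Conversely, assume (i)--(iii). By Lemma \ref{suff} or Lemma \ref{core}(i), $W$ is bounded with positive probability. On this event $X$ is bounded. If $\lim Y>0$, then $\zeta<\infty$ and $X\to0$, which Lemma \ref{axes}(ii) excludes. So $Y\to0$, hence $X\to0$, and $\PP(E)>0$.

It remains to show that $\zeta=\infty$ on $E$. If $r_1\ge0$, then $A_2=a_2X^{r_1}W^k$ and $G_2$ are bounded, and \eqref{clock} applies. If $r_1<0$, then (ii) gives $s>0$ and $\lambda\ge(1-\theta_2)/\kappa_2>\nu$. So we are in the burst regime, and $\sigma(\beta_*)\ge0$ by \eqref{sstar}. By (iii), Lemma \ref{core}(ii) applies with $\beta=\beta_*$. Its integrand is bounded and its integral is infinite, so $\zeta=\infty$.
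\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{T0}, $\PP\{\tau_0<\infty\}>0$. By Lemma \ref{basic}, almost surely
\[
\{\tau_0=\infty\}=\{X\to\infty\}\cup\{\zeta=\infty\}.
\]
If $\theta_2<1$, Theorems \ref{Tinf} and \ref{Tor} decide whether these two events are null. If $\theta_2\ge1$, then either $r_2<0$, or $r_1<0$ and $s\le0$. By Lemma \ref{axes}, the second event is then contained in the first, and Theorem \ref{Tinf} completes the proof.
\end{proof}

\begin{remark}
Suppose that $\theta_2<1$, that (i) and (iii) of Theorem \ref{Tor} hold, and that $r_1<0<s$ and $\kappa_1\kappa_2<s(1-\theta_2)$. The proof above still gives $\PP(E)>0$, while $\zeta<\infty$ almost surely. So with positive probability the predator and the prey become extinct at the same instant.
\end{remark}

\end{document}
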